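\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\rot}{\mathrm{rot}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}

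\title{Phantoms on Blowups of Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the blowup of $\PP^{n}$ in $m$ general points carries a phantom subcategory whenever $(n-1)(m-n-3)>4$. In particular, nine points suffice in $\PP^{3}$ and in $\PP^{4}$. More generally, the blowup of $(\PP^{a-1})^{b-1}$ in $a+c$ general points carries a phantom whenever $\frac1a+\frac1b+\frac1c<1$, and for very general points it carries infinitely many inequivalent ones. These phantoms lie in the derived category of an explicit algebra with $a+b+c$ simple modules, and for that category the inequality is also necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety. An admissible subcategory $\cA\subset D^{b}(X)$ is called a \emph{phantom} if it is nonzero although $K_{0}(\cA)=0$.

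The first phantoms were found on varieties of general type, by Gorchinskiy--Orlov \cite{GO} and by B\"ohning--Graf von Bothmer--Katzarkov--Sosna \cite{BBKS}. Krah \cite{Krah} then found one on the blowup of $\PP^{2}$ in ten general points, and more examples on rational surfaces followed \cite{KKL,MXY1,MXY2,HLSZ}. For general points in the plane the number ten is optimal, by work of Pirozhkov \cite{Pirozhkov}, Borisov--Kemboi \cite{BK} and Ma--Xiong--Yang \cite{MXY1}.

A phantom on a surface can be carried to higher dimension by taking a product or a projective bundle, or by blowing up the surface inside a larger variety (see for instance \cite[Problem 21]{Report}). One can also build a tower of projective bundles around a prescribed exceptional collection \cite{OrlovGluing}. These methods do not address the direct analogue of Krah's theorem: \emph{for $n\geq3$, does blowing up general points of $\PP^{n}$ produce a phantom?} Here both the variety and the centers are as simple as possible, and to our knowledge no example was known for any $n\geq 3$. We answer this question for every $n$.

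\begin{theorem}[Corollary \ref{projective-space}]
The blowup of $\PP^{n}$ in $m$ general points contains a phantom whenever $(n-1)(m-n-3)>4$, that is, whenever $m\geq m_{0}$ for the following $m_{0}$:
$$\begin{array}{c|ccccc}
n&2&3&4&5&\geq6\\ \hline
m_{0}&10&9&9&10&n+4
\end{array}$$
\end{theorem}

The natural setting is a larger family of varieties, studied by Mukai \cite{Mukai}. Let $X_{a,b,c}$ be the blowup of $(\PP^{a-1})^{b-1}$ in $a+c$ points. Its Picard lattice contains the root lattice of the T-shaped diagram with arms of lengths $a,b,c$. For very general points, its Cox ring is finitely generated exactly when $\frac1a+\frac1b+\frac1c>1$ \cite{Mukai,CT}. We call $(a,b,c)$ \emph{hyperbolic} if $\frac1a+\frac1b+\frac1c<1$.

\begin{theorem}[Theorem \ref{main}]
Let $(a,b,c)$ be hyperbolic. For general points, $X_{a,b,c}$ has an exceptional collection of maximal length whose orthogonal is a phantom. For very general points, it contains infinitely many pairwise inequivalent phantoms.
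\end{theorem}

Our main tool is a category $\cT(t)$ attached to an $a\times b\times c$ array $t$ of nonzero numbers. It is generated by three blocks of exceptional objects, with one-dimensional spaces of maps from each block to the later ones, and $t$ records the compositions. In Section \ref{section-tripartite} we show that permuting the three indices of $t$ changes $\cT(t)$ at most by passing to the opposite category. In Section \ref{section-blowups} we find $\cT(t)$ inside the derived categories of point blowups. The same category occurs on varieties of different dimensions, and this lets us move phantoms between them.

Up to order there are three minimal hyperbolic triples: $(2,3,7)$, $(2,4,5)$ and $(3,3,4)$. In Section \ref{section-minimal} we realize all three on Krah's surface, as the orthogonals of one, two and three line bundles respectively. After dualizing and twisting, these line bundles belong to Krah's exceptional collection. This gives the existence half of the following.

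\begin{theorem}[Theorems \ref{existence} and \ref{sharpness}]
For a general array $t$ of size $(a,b,c)$, the category $\cT(t)$ contains a phantom if and only if $(a,b,c)$ is hyperbolic.
\end{theorem}

In Section \ref{section-higher} we deduce the first two theorems, and we treat point blowups of other varieties, such as Fano complete intersections of index at least two (Theorem \ref{other-varieties}).

As abstract categories, our phantoms are those of \cite{Krah} and \cite{MXY2}; the embeddings are what is new. The closest earlier idea we know is an observation of Kuznetsov, reported in \cite{LS}, that Krah's phantom lies in a category generated by three exceptional objects. Our necessity statement concerns only $\cT(t)$. In dimension at least three, we do not decide whether the rest of $D^{b}(X_{a,b,c})$ can contribute a phantom when $(a,b,c)$ is not hyperbolic.

\section{Preliminaries}

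We work over $\CC$. ``General'' means in a dense Zariski open set, and ``very general'' means in a countable intersection of such sets. For a dominant rational map of irreducible varieties, a general (resp.\ very general) point of the target is the image of a general (resp.\ very general) point of the source.

\subsection{Exceptional Collections}

Write $\Hom^{*}(E,F)=\bigoplus_{i}\Hom(E,F[i])[-i]$. In an exceptional collection $(F_{1},\dots,F_{n})$ we have $\Hom^{*}(F_{j},F_{i})=0$ for $j>i$. The collection is \emph{strong} if all $\Hom^{*}(F_{i},F_{j})$ lie in degree $0$, and it is a \emph{block} if $\Hom^{*}(F_{i},F_{j})=0$ for all $i\neq j$.

Our ambient categories are bounded derived categories of smooth projective varieties or of directed finite-dimensional algebras. All their semiorthogonal components are admissible \cite{BondalKapranov}, and phantoms in them are defined as above. We use mutations freely. We also use Bondal's theorem \cite{Bondal} that a strong exceptional collection generates a subcategory equivalent to the bounded derived category of its endomorphism algebra.

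\begin{definition}
We write $\cA\prec\cD$ if $\cD$ has a semiorthogonal decomposition in which one component is equivalent to $\cA$ and each other component is generated by an exceptional object.
\end{definition}

The relation $\prec$ is transitive, and $\cA\prec\cD$ implies $\cA^{\op}\prec\cD^{\op}$. If $\cA$ is generated by a subcollection of a full exceptional collection of $\cD$, then $\cA\prec\cD$, because the remaining objects can be mutated to its left. Finally, suppose $\cA\prec\cD$ with $\cA\neq0$ and $K_{0}(\cA)=0$. Then the other components form an exceptional collection of maximal length $\operatorname{rk}K_{0}(\cD)$, whose orthogonal is a phantom equivalent to $\cA$.

Let $Y$ be a smooth projective variety of dimension $d\geq2$. Let $\pi\colon X\to Y$ be the blowup of distinct points $y_{1},\dots,y_{m}$, with exceptional divisors $G_{1},\dots,G_{m}$. Orlov's formula \cite{Orlov} reads
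\begin{equation}\label{orlov}
D^{b}(X)=\big\langle\pi^{*}D^{b}(Y),\ \{\OO_{G_{\ell}}\}_{\ell},\ \{\OO_{G_{\ell}}(1)\}_{\ell},\ \dots,\ \{\OO_{G_{\ell}}(d-2)\}_{\ell}\big\rangle,
\end{equation}
where each family in braces is a block. For $I\subset\{1,\dots,m\}$, let $G_{I}=\sum_{\ell\in I}G_{\ell}$, and let $\cI_{I}\subset\OO_{Y}$ be the ideal of the points $y_{\ell}$ with $\ell\in I$.

\begin{lemma}\label{cohomology}
For a line bundle $M$ on $Y$ and disjoint sets $I,J$,
$$H^{*}(X,\pi^{*}M(G_{I}-G_{J}))=H^{*}(Y,M\otimes\cI_{J}).$$
\end{lemma}
\begin{proof}
The cokernel of $\pi^{*}M(-G_{J})\to\pi^{*}M(G_{I}-G_{J})$ is $\bigoplus_{\ell\in I}\OO_{G_{\ell}}(-1)$, which has no cohomology since $d\geq2$. Now use $R\pi_{*}\OO_{X}(-G_{J})=\cI_{J}$.
\end{proof}

\subsection{Ten Points in the Plane}

Throughout, $S$ is the blowup of $\PP^{2}$ in points $p_{1},\dots,p_{10}$. We denote by $H$ the class of a line, by $E_{i}$ the exceptional curves, and by $K=-3H+\sum E_{i}$ the canonical class. The group $K_{0}(S)$ is free of rank $13$.

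\begin{theorem}[{\cite[Theorem 1.1]{Krah}}]\label{krah}
Put $F=-19H+6\sum E_{i}$. For general points,
$$\OO_{S},\ \OO_{S}(2K-E_{1}),\ \dots,\ \OO_{S}(2K-E_{10}),\ \OO_{S}(F),\ \OO_{S}(2F)$$
is an exceptional collection which is not full.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{MXY2}}]\label{echoes}
For very general points, $S$ has an infinite sequence of non-full exceptional collections of $13$ line bundles, each containing $\OO_{S}(2K-E_{j})$ for $3\leq j\leq10$, whose right orthogonals are pairwise inequivalent.
\end{theorem}

We need only one feature of these collections.

\begin{definition}
A phantom on $S$ is \emph{of Krah type} if it is the right orthogonal of an exceptional collection containing $\OO_{S}(2K-E_{i})$ for $i=1,2,3$.
\end{definition}

So a general $S$ has a phantom of Krah type. Renumbering the points in Theorem \ref{echoes}, we see that a very general $S$ has infinitely many inequivalent ones.

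\section{Tripartite Categories}\label{section-tripartite}

\subsection{Thin Collections}

An \emph{array of size $(a,b,c)$} is a family $t=(t_{ijk})$ of nonzero complex numbers, where $1\leq i\leq a$, $1\leq j\leq b$ and $1\leq k\leq c$.

\begin{definition}
A \emph{thin collection of type $t$} is a strong exceptional collection made of three blocks
$$(A_{1},\dots,A_{a};\ B_{1},\dots,B_{b};\ C_{1},\dots,C_{c})$$
such that $\Hom(A_{i},B_{j})$, $\Hom(B_{j},C_{k})$ and $\Hom(A_{i},C_{k})$ are one-dimensional, with generators $f_{ij}$, $g_{jk}$ and $h_{ik}$ satisfying
$$g_{jk}f_{ij}=t_{ijk}h_{ik}.$$
We denote by $\cT(t)$ the bounded derived category of the algebra with this multiplication table.
\end{definition}

Every thin collection of type $t$ generates a category equivalent to $\cT(t)$. Changing the generators multiplies $t_{ijk}$ by a factor $\alpha_{ij}\beta_{jk}\gamma_{ik}$. We call this a \emph{rescaling}; it does not change $\cT(t)$. A \emph{subarray} of $t$ is obtained by restricting each index to a nonempty subset. Subarrays correspond to subcollections, so
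\begin{equation}\label{subarray}
\cT(t')\prec\cT(t)\quad\text{for every subarray $t'$ of $t$}.
\end{equation}

\subsection{Permuting the Blocks}

Define arrays $t^{\rev}$ of size $(c,b,a)$ and $t^{\rot}$ of size $(c,a,b)$ by
$$t^{\rev}_{kji}=t_{ijk},\qquad t^{\rot}_{kij}=t_{ijk}.$$

\begin{proposition}\label{symmetry}
Let $t'$ be obtained from $t$ by permuting the three indices. Then $\cT(t')\simeq\cT(t)$ if the permutation is even, and $\cT(t')\simeq\cT(t)^{\op}$ if it is odd.
\end{proposition}

The proof combines Koszul duality with a tilt of the kind studied in \cite{IO}. We carry out both explicitly.

\begin{proof}
The algebra of $t^{\rev}$ is opposite to that of $t$, so $\cT(t^{\rev})\simeq\cT(t)^{\op}$. It remains to treat cyclic permutations.

Consider the linear category with objects $P_{i},Q_{j},R_{k}$, generated by arrows $x_{ij}\colon P_{i}\to Q_{j}$ and $y_{jk}\colon Q_{j}\to R_{k}$, subject to one relation
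$$\sum_{j}t_{ijk}\,y_{jk}x_{ij}=0$$
for each pair $(i,k)$. Let $N(t)$ be the corresponding directed algebra and $\cN(t)$ its bounded derived category. We regard $P_{i},Q_{j},R_{k}$ as the indecomposable projective modules. We will show
\begin{equation}\label{two-equivalences}
\cN(t)\simeq\cN(t^{\rot})\qquad\text{and}\qquad\cN(t)\simeq\cT(t^{\rev}).
\end{equation}
This suffices, because conjugating a $3$-cycle by a transposition gives a $3$-cycle.

Define complexes of projectives, both starting in degree $0$:
$$\overline{Q}_{j}=\Big[\bigoplus_{i}P_{i}\xrightarrow{(x_{ij})}Q_{j}\Big],\qquad
\overline{R}_{k}=\Big[\bigoplus_{i}P_{i}\xrightarrow{(t_{ijk}x_{ij})}\bigoplus_{j}Q_{j}\xrightarrow{(y_{jk})}R_{k}\Big].$$
Applying $\Hom(P_{i},-)$ to $\overline{R}_{k}$ gives the acyclic complex
$$\CC\to\CC^{b}\to\CC^{b}/\CC\cdot(t_{ijk})_{j}.$$
Applying $\Hom(Q_{j},-)$ to $\overline{R}_{k}$, or $\Hom(P_{i},-)$ to $\overline{Q}_{j}$, gives an isomorphism $\CC\to\CC$. Hence $\overline{R}_{k}[2]$ is the left mutation of $R_{k}$ through all the $P_{i}$ and $Q_{j}$, and $\overline{Q}_{j}[1]$ is the left mutation of $Q_{j}$ through the $P_{i}$. It follows that
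$$(\overline{R}_{\bullet};\,P_{\bullet};\,Q_{\bullet})\qquad\text{and}\qquad(\overline{R}_{\bullet};\,\overline{Q}_{\bullet};\,P_{\bullet})$$
are full exceptional collections, each made of three blocks.

Consider the first collection. There are no nonzero maps from $Q_{j}$ or $R_{k}$ to $P_{i}$. So $\Hom^{*}(\overline{R}_{k},P_{i})$ is one-dimensional, spanned by the projection $u_{ki}$ in degree $0$. The complex computing $\Hom^{*}(\overline{R}_{k},Q_{j})$ is $\CC\to\CC^{a}$ in degrees $-1$ and $0$. The maps $x_{ij}u_{ki}$ form a basis of $\CC^{a}$, and the differential is injective with image spanned by
$$\sum_{i}t_{ijk}\,x_{ij}u_{ki}.$$
So this collection is strong, with endomorphism algebra $N(t^{\rot})$. This proves the first equivalence in \eqref{two-equivalences}.

Now consider the second collection. As before, $\Hom^{*}(\overline{Q}_{j},P_{i})$ is one-dimensional, spanned by the projection $v_{ji}$. We have
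$$\Hom^{*}(P_{i},\overline{Q}_{j})=\Hom^{*}(R_{k},\overline{Q}_{j})=0,$$
while $\Hom^{*}(Q_{j'},\overline{Q}_{j})$ is $\CC[-1]$ for $j'=j$ and zero otherwise. Hence $\Hom^{*}(\overline{R}_{k},\overline{Q}_{j})$ is one-dimensional and lies in degree $0$. Let $w_{kj}\colon\overline{R}_{k}\to\overline{Q}_{j}$ be the chain map which multiplies $P_{i}$ by $t_{ijk}$ in degree $0$ and projects onto $Q_{j}$ in degree $1$. Then
$$v_{ji}w_{kj}=t_{ijk}u_{ki}.$$
In particular $w_{kj}\neq0$, and the collection is thin of type $t^{\rev}$. This proves the second equivalence.
\end{proof}

\section{Thin Collections on Point Blowups}\label{section-blowups}

\subsection{Arrays and Configurations}

For $a,b\geq2$ and $c\geq 1$, put
$$\Pi=(\PP^{a-1})^{b-1},\qquad\Gamma=(\PGL_{a})^{b-1}.$$
A configuration $z=(z_{1},\dots,z_{a+c})\in\Pi^{a+c}$ is \emph{normalized} if, in every factor of $\Pi$, the points $z_{1},\dots,z_{a}$ are the coordinate points in order, and all coordinates of the remaining points are nonzero. It is \emph{framed} if it is a $\Gamma$-translate of a normalized configuration. The framed configurations form a dense open subset of $\Pi^{a+c}$.

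For a normalized $z$, define an array $t(z)$ of size $(a,b,c)$ by
$$t(z)_{ijk}=\begin{cases}
\text{the $i$-th coordinate of the $j$-th component of $z_{a+k}$}&j<b,\\
1&j=b.
\end{cases}$$
For a framed $z$, use any normalized translate. Different choices change $t(z)$ by a rescaling, so the category $\cT(z):=\cT(t(z))$ is well defined and depends only on the $\Gamma$-orbit of $z$.

\begin{remark}\label{dictionary}
Given any array $t$, take the normalized configuration $z$ in which the $j$-th component of $z_{a+k}$ is $(t_{ijk}/t_{ibk})_{i}$. Then $t(z)$ is a rescaling of $t$. The map $t\mapsto z$ is a surjective homomorphism from the torus of arrays to the torus of normalized configurations. So a property of categories holds for $\cT(t)$ with $t$ general if and only if it holds for $\cT(z)$ with $z$ general. The same is true for ``very general''.
\end{remark}

\subsection{The Embedding}

We consider a smooth projective variety $Y$ of dimension at least two, with line bundles $L_{1},\dots,L_{b-1}$ satisfying the following.

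\begin{condition}\label{condition}
The sequence $(\OO_{Y},L_{1},\dots,L_{b-1})$ is a strong exceptional collection, the $L_{j}$ form a block, and $h^{0}(L_{j})=a$ for all $j$.
\end{condition}

The linear systems $|L_{j}|$ define a rational map $\varphi\colon Y\dashrightarrow\Pi$, unique up to $\Gamma$.

\begin{proposition}\label{embedding}
Let $y_{1},\dots,y_{a+c}\in Y$ be distinct points outside the base loci of the $|L_{j}|$, such that $z=(\varphi(y_{\ell}))_{\ell}$ is framed. Let $\pi\colon X\to Y$ be their blowup. Then the exceptional collection
\begin{equation}\label{linear-part}
\OO_{X},\ \pi^{*}L_{1},\ \dots,\ \pi^{*}L_{b-1},\ \OO_{G_{1}},\ \dots,\ \OO_{G_{a+c}}
\end{equation}
generates a subcategory equivalent to $\cT(z)$.
\end{proposition}
\begin{proof}
The collection is exceptional by \eqref{orlov}. Choose bases $(s_{ij})_{i}$ of the spaces $H^{0}(L_{j})$ in which $z$ is normalized. Put $I=\{1,\dots,a\}$ and
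$$A_{i}=\OO_{X}(-G_{i}),\qquad B_{j}=\pi^{*}L_{j}(-G_{I})\ \ (j<b),\qquad B_{b}=\OO_{X},\qquad C_{k}=\OO_{G_{a+k}}.$$
The exact sequences
$$0\to A_{i}\to\OO_{X}\to\OO_{G_{i}}\to0,\qquad 0\to B_{j}\to\pi^{*}L_{j}\to\bigoplus_{i\in I}\OO_{G_{i}}\to0$$
show that these objects generate the same subcategory as \eqref{linear-part}. We check that they form a thin collection of type $t(z)$.

By Condition \ref{condition}, we have $H^{*}(\OO_{Y})=\CC$ and $H^{*}(L_{j}^{-1})=0$. Since $z$ is framed, evaluation at $y_{1},\dots,y_{a}$ is an isomorphism $H^{*}(L_{j})\to\CC^{a}$. For $i\neq i'$ and distinct $j,j'<b$, Lemma \ref{cohomology} therefore gives
\begin{align*}
\Hom^{*}(A_{i},A_{i'})&=H^{*}(\cI_{\{i'\}})=0, &
\Hom^{*}(B_{j},B_{j'})&=H^{*}(L_{j}^{-1}\otimes L_{j'})=0,\\
\Hom^{*}(B_{b},B_{j})&=H^{*}(L_{j}\otimes\cI_{I})=0, &
\Hom^{*}(B_{j},B_{b})&=H^{*}(L_{j}^{-1})=0,\\
\Hom^{*}(B_{b},A_{i})&=H^{*}(\cI_{\{i\}})=0, &
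\Hom^{*}(B_{j},A_{i})&=H^{*}(L_{j}^{-1})=0,\\
\Hom^{*}(A_{i},B_{b})&=H^{*}(\OO_{Y})=\CC\cdot1, &
\Hom^{*}(A_{i},B_{j})&=H^{*}(L_{j}\otimes\cI_{I\setminus\{i\}})=\CC\cdot s_{ij}.
\end{align*}

The $A_{i}$ and $B_{j}$ are pulled back from the blowup of $Y$ in $y_{1},\dots,y_{a}$. Applying \eqref{orlov} to the remaining points, we see that the $C_{k}$ form a block and that $\Hom^{*}(C_{k},A_{i})=\Hom^{*}(C_{k},B_{j})=0$. The spaces $\Hom^{*}(A_{i},C_{k})$ and $\Hom^{*}(B_{j},C_{k})$ are one-dimensional, spanned by restriction to $G_{a+k}$ once we trivialize the fibers of the $L_{j}$ at $y_{a+k}$. With these generators, the composition $A_{i}\to B_{j}\to C_{k}$ is $s_{ij}(y_{a+k})$ times the restriction map if $j<b$, and is the restriction map if $j=b$. These constants are the entries of $t(z)$.
\end{proof}

\begin{corollary}\label{mukai}
Suppose $\dim\Pi\geq2$, and let $X$ be the blowup of $\Pi$ in a framed configuration $z$ of distinct points. Then $\cT(z)\prec D^{b}(X)$.
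\end{corollary}
\begin{proof}
Take $Y=\Pi$, and let $L_{j}$ be the pullback of $\OO(1)$ from the $j$-th factor. Condition \ref{condition} holds by the K\"unneth formula. The bundles $\OO_{\Pi}$ and $L_{j}$ belong to the product of the Beilinson collections on the factors. So by \eqref{orlov}, the collection \eqref{linear-part} is part of a full exceptional collection on $X$.
\end{proof}

\begin{remark}
Replacing $t$ by $t^{\rev}$ transposes the matrix of coordinates in each factor of $\Pi$. On configurations this is the classical Gale transform \cite{DO}. The cyclic symmetry of Proposition \ref{symmetry} can also change the number of factors.
\end{remark}

\section{Phantoms in Tripartite Categories}\label{section-minimal}

\subsection{Three Models of One Surface}

Let $S$ be general. Using $\PGL_{3}$, we fix $p_{1},p_{2},p_{3}$ to be the coordinate points, so that $S$ depends on $(p_{4},\dots,p_{10})\in(\PP^{2})^{7}$. For $s=1,2,3$ we present $S$ as a blowup $\rho\colon S\to Y$ of a del Pezzo surface in $a+c$ distinct points, and we choose line bundles $L_{j}$ and $N_{1},\dots,N_{s}$ on $Y$.

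\begin{itemize}
\item For $s=1$, let $(a,b,c)=(3,2,7)$ and $Y=\PP^{2}$. The map $\rho$ contracts $E_{1},\dots,E_{10}$. Put $L_{1}=\OO(1)$ and $N_{1}=\OO(-1)$.

\item For $s=2$, let $(a,b,c)=(4,2,5)$ and $Y=\PP^{1}\times\PP^{1}$. The map $\rho$ is given by the pencils $|H-E_{1}|$ and $|H-E_{2}|$. It contracts the strict transform of the line $p_{1}p_{2}$ and the curves $E_{3},\dots,E_{10}$. Put $L_{1}=\OO(1,1)$, $N_{1}=\OO(-1,0)$ and $N_{2}=\OO(0,-1)$.

\item For $s=3$, let $(a,b,c)=(3,3,4)$, and let $Y$ be the blowup of $p_{1},p_{2},p_{3}$. The map $\rho$ contracts $E_{4},\dots,E_{10}$. Put $L_{1}=\OO(H)$, $L_{2}=\OO(2H-E_{1}-E_{2}-E_{3})$ and $N_{i}=\OO(E_{i}-H)$.
\end{itemize}

The following are three-block collections in the sense of Karpov--Nogin \cite{KN}.

\begin{lemma}\label{del-pezzo}
In each case Condition \ref{condition} holds, and $(N_{1},\dots,N_{s},\OO_{Y},L_{1},\dots,L_{b-1})$ is a full exceptional collection on $Y$.
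\end{lemma}
\begin{proof}
For $s=1,2$, the required cohomology groups are those of line bundles on $\PP^{2}$ and $\PP^{1}\times\PP^{1}$, and the check is immediate. For $s=3$, Lemma \ref{cohomology} shows that $H^{*}(L_{1})=\CC^{3}$. It also shows that the divisors
$$E_{i}-E_{i'}\ \ (i\neq i'),\qquad E_{i}-H,\qquad -H,\qquad E_{i}-2H,\qquad E_{1}+E_{2}+E_{3}-H$$
have no cohomology. The standard Cremona involution of $Y$ exchanges $L_{1}$ and $L_{2}$ and preserves each $N_{i}$, which gives the remaining statements.

The three collections have maximal length, namely $3$, $4$ and $6$. By Kuleshov--Orlov \cite{KO}, every exceptional collection of sheaves on a del Pezzo surface is part of a full one. So they are full.
\end{proof}

In each case $\varphi\colon Y\to\Pi$ is a closed immersion. Let $z_{s}(S)\in\Pi^{a+c}$ be the image of the points blown up by $\rho$, in the order listed above.

\begin{lemma}\label{dominant}
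For $s=1,2,3$, the rational map
$$\Gamma\times(\PP^{2})^{7}\dashrightarrow\Pi^{a+c},\qquad(\gamma,S)\mapsto\gamma\cdot z_{s}(S)$$
is dominant. In particular, $z_{s}(S)$ is framed for general $S$.
\end{lemma}
\begin{proof}
We first show that the closure of the image contains $\varphi(Y)^{a+c}$. In each case, the last seven centers of $\rho$ are general points of $Y$. For $s=3$ there are no other centers. For $s=1$ the others are three non-collinear points, and $\Gamma$ acts transitively on such triples. For $s=2$ the others are two points on no common ruling, and $\PGL_{2}\times\PGL_{2}\subset\Gamma$ acts transitively on such pairs.

It remains to show that $a+c$ general points of $\Pi$ lie on a $\Gamma$-translate of $\varphi(Y)$. For $s=1$ this is trivial. For $s=2$ let $W=H^{0}(\PP^{3},\OO(2))$ and $e=1$. For $s=3$ let $W=H^{0}(\PP^{2}\times\PP^{2},\OO(1,1))$ and $e=2$. In both cases $\dim W=a+c+e$. The surface $\varphi(Y)$ is respectively a smooth quadric or the surface
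$$\{u_{1}v_{1}=u_{2}v_{2}=u_{3}v_{3}\}\subset\PP^{2}\times\PP^{2}.$$
The elements of $W$ vanishing on it form an $e$-dimensional subspace $W_{0}$, which cuts it out.

The $\Gamma$-orbit of $W_{0}$ is open in $\Gr(e,W)$. For $s=2$ this is clear. For $s=3$, a general pencil of bilinear forms is spanned in suitable coordinates by $\sum u_{i}v_{i}$ and $\sum\lambda_{i}u_{i}v_{i}$, with distinct $\lambda_{i}$. Rescaling the $v_{i}$ takes this pencil to $W_{0}$.

Let $U\subset\Pi^{a+c}$ be the open set of configurations imposing independent conditions on $W$. The forms vanishing on a configuration define a morphism $U\to\Gr(e,W)$. Since $\dim W/W_{0}=a+c$, a general configuration on $\varphi(Y)$ lies in $U$ and maps to $W_{0}$. So the preimage of the open orbit is a nonempty open subset of the irreducible variety $\Pi^{a+c}$. Every configuration in this subset lies on a translate of $\varphi(Y)$.
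\end{proof}

\begin{proposition}\label{minimal}
Let $S$ be general and $s\in\{1,2,3\}$. Then $\cA^{\op}\prec\cT(z_{s}(S))$ for every phantom $\cA$ of Krah type on $S$.
\end{proposition}
\begin{proof}
Lemma \ref{del-pezzo}, formula \eqref{orlov} and Proposition \ref{embedding} give
$$\cT(z_{s}(S))\simeq{}^{\perp}\langle\rho^{*}N_{1},\dots,\rho^{*}N_{s}\rangle\subset D^{b}(S).$$
In each case there is a single divisor $D$ with
$$\rho^{*}N_{i}=\OO_{S}(E_{i}+D)\qquad\text{for all }i\leq s.$$
Indeed, take $D=-H-E_{1}$ for $s=1$, and $D=-H$ for $s=2,3$.

Put $M_{i}=\OO_{S}(2K-E_{i})$. The anti-equivalence $R\mathcal{H}om(-,\OO_{S}(2K+D))$ of $D^{b}(S)$ sends $M_{i}$ to $\rho^{*}N_{i}$, and it exchanges right and left orthogonals. Hence
$$\cT(z_{s}(S))\simeq\big(\langle M_{1},\dots,M_{s}\rangle^{\perp}\big)^{\op}.$$

Since $\cA$ is of Krah type, we have $D^{b}(S)=\langle\cA,F_{1},\dots,F_{13}\rangle$ for an exceptional collection containing the block $M_{1},\dots,M_{s}$. Move this block to the right end, by mutating the other $F_{\ell}$ to the left through it. We obtain
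$$\langle M_{1},\dots,M_{s}\rangle^{\perp}=\langle\cA,F'_{1},\dots,F'_{13-s}\rangle$$
with the $F'_{\ell}$ exceptional. Taking opposite categories finishes the proof.
\end{proof}

\begin{remark}
Arrays of size $(a,b,c)$ up to rescaling have $(a-1)(b-1)(c-1)$ moduli. For each of the three triples above this number is $12$, which is also the number of moduli of ten points in the plane.
\end{remark}

\subsection{Hyperbolic Triples}

\begin{theorem}\label{existence}
Let $(a,b,c)$ be hyperbolic, and let $t$ be a general (resp.\ very general) array of this size. Then there are a general (resp.\ very general) $S$ and a category $\cT\in\{\cT(t),\cT(t)^{\op}\}$ such that $\cA\prec\cT$ for every phantom $\cA$ of Krah type on $S$. In particular, $\cT(t)$ contains a phantom.
\end{theorem}
\begin{proof}
For the sizes $(3,2,7)$, $(4,2,5)$ and $(3,3,4)$, this follows from Remark \ref{dictionary}, Lemma \ref{dominant} and Proposition \ref{minimal}.

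In general, sort the entries of the triple as $n_{1}\leq n_{2}\leq n_{3}$. Hyperbolicity gives $n_{1}\geq2$ and $n_{2}\geq 3$. If $n_{1}\geq3$, then $n_{3}\geq4$. If $n_{1}=2$ and $n_{2}\geq4$, then $n_{3}\geq5$. If $n_{1}=2$ and $n_{2}=3$, then $n_{3}\geq7$. So after permuting its indices, $t$ has a subarray $t'$ of one of the three sizes above. The map $t\mapsto t'$ is a coordinate projection, so $t'$ is general (resp.\ very general). Now apply \eqref{subarray} and Proposition \ref{symmetry}. The last assertion follows from Theorem \ref{krah}.
\end{proof}

\subsection{The Remaining Triples}

Ma--Xiong--Yang \cite{MXY1}, extending \cite{BK}, proved that a smooth projective surface with a smooth effective anticanonical divisor contains no phantom. We use this to show that Theorem \ref{existence} is sharp.

\begin{theorem}\label{sharpness}
If $(a,b,c)$ is not hyperbolic and $t$ is a general array of this size, then $\cT(t)$ contains no phantom.
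\end{theorem}
\begin{proof}
By Proposition \ref{symmetry} we may permute the triple. If some entry is $1$, take $b=1$. Then $\cT(t)$ is the derived category of the path algebra of a tree, so every object is a sum of shifts of modules. A nonzero admissible subcategory therefore contains a nonzero module, whose class in $K_{0}$ is nonzero.

Otherwise, up to order, the triple is bounded entrywise by one of
$$(2,2,c),\qquad(3,2,6),\qquad(4,2,4),\qquad(3,3,3).$$
By \eqref{subarray}, it suffices to treat these sizes.

For $(2,2,c)$, a general configuration $z$ consists of $c+2$ distinct points of $\PP^{1}$. Take $Y=\PP^{1}\times\PP^{1}$ and $L_{1}=\OO(1,0)$, and lift the points to a smooth curve of bidegree $(2,2)$. By Proposition \ref{embedding}, $\cT(z)$ is admissible in the derived category of the blowup of $Y$ in the lifted points. The strict transform of the curve is a smooth anticanonical divisor.

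For the other three sizes, Lemma \ref{dominant} shows that a general configuration is a translate of some $z_{s}(S)$ with its last point omitted. So by Proposition \ref{embedding}, $\cT(z)$ is admissible in the derived category of the blowup of $\PP^{2}$ in the general points $p_{1},\dots,p_{9}$. These lie on a smooth cubic, whose strict transform is anticanonical.

In every case the theorem of \cite{MXY1} applies.
\end{proof}

\section{Phantoms in Higher Dimension}\label{section-higher}

\subsection{Products of Projective Spaces}

\begin{theorem}\label{main}
Let $(a,b,c)$ be hyperbolic, and let $X$ be the blowup of $(\PP^{a-1})^{b-1}$ in $a+c$ points.
\begin{enumerate}
\item If the points are general, then $X$ has an exceptional collection of maximal length whose orthogonal is equivalent to Krah's phantom on some $S$.
\item If the points are very general, then $D^{b}(X)$ contains infinitely many pairwise inequivalent phantoms, each the orthogonal of an exceptional collection of maximal length.
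\end{enumerate}
\end{theorem}
\begin{proof}
Hyperbolicity implies $a,b\geq2$ and $(a,b)\neq(2,2)$, so $\dim X\geq2$. Let $z$ be the configuration of points. By Corollary \ref{mukai}, we have $\cT(z)\prec D^{b}(X)$. Derived duality gives $D^{b}(X)^{\op}\simeq D^{b}(X)$, so also $\cT(z)^{\op}\prec D^{b}(X)$. By Remark \ref{dictionary} and Theorem \ref{existence}, there is a general (resp.\ very general) $S$ such that $\cA\prec D^{b}(X)$ for every phantom $\cA$ of Krah type on $S$. The two claims now follow from Theorems \ref{krah} and \ref{echoes}.
\end{proof}

\begin{corollary}\label{projective-space}
If $(n-1)(m-n-3)>4$, then the conclusions of Theorem \ref{main} hold for the blowup of $\PP^{n}$ in $m$ points.
\end{corollary}
\begin{proof}
Take $(a,b,c)=(n+1,2,m-n-1)$. This triple is hyperbolic exactly when $(a-2)(c-2)>4$.
\end{proof}

Other cases of Theorem \ref{main} include $(\PP^{1})^{3}$ and $\PP^{2}\times\PP^{2}$ blown up in seven points, $(\PP^{1})^{4}$ blown up in six points, and $(\PP^{1})^{6}$ blown up in five points.

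\subsection{Other Varieties}

Proposition \ref{embedding} does not require $Y$ to have a full exceptional collection, or to be rational.

\begin{theorem}\label{other-varieties}
Let $Y$ be a smooth projective variety with a line bundle $L$ such that $(\OO_{Y},L)$ is a strong exceptional pair. Suppose that the rational map given by $|L|$ has image of dimension at least two. Then the blowup of $Y$ in $h^{0}(L)+7$ general points contains a phantom.
\end{theorem}
\begin{proof}
Put $h=h^{0}(L)\geq3$, and let $Z\subset\PP^{h-1}$ be the closure of the image.

Suppose first that $h>3$. Let $\pi\colon Y'\to Y$ be the blowup of a general point, with exceptional divisor $G$, and put $L'=\pi^{*}L(-G)$. By Lemma \ref{cohomology}, $(\OO_{Y'},L')$ is a strong exceptional pair with $h^{0}(L')=h-1$. The image of $|L'|$ is the projection of $Z$ from a general point of $Z$. This has the same dimension as $Z$, unless $Z$ is a cone with vertex at its general point. In that case $Z$ is linear, hence equal to $\PP^{h-1}$, and its projection is $\PP^{h-2}$. Either way, the image of $|L'|$ has dimension at least two.

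After $h-3$ such steps we reach a strong exceptional pair whose linear system is a dominant rational map to $\PP^{2}$. Ten further general points then map to a general configuration $z\in(\PP^{2})^{10}$. In other words, we have described a dominant rational map $Y^{h+7}\dashrightarrow(\PP^{2})^{10}/\PGL_{3}$. By Proposition \ref{embedding} with $(a,b,c)=(3,2,7)$, the category $\cT(z)$ is admissible in the derived category of the blowup of all $h+7$ points. It contains a phantom by Theorem \ref{existence}.
\end{proof}

\begin{corollary}
Let $Y$ be a smooth Fano variety of dimension at least two with $\omega_{Y}^{-1}=L^{\otimes r}$, where $r\geq2$ and $L$ is globally generated. Then the blowup of $Y$ in $h^{0}(L)+7$ general points contains a phantom.
\end{corollary}
\begin{proof}
By Kodaira vanishing, $\OO_{Y}$ and $L$ have no higher cohomology, and $L^{-1}$ has no cohomology below the top degree. The top cohomology of $L^{-1}$ is dual to $H^{0}(L^{\otimes(1-r)})=0$. So $(\OO_{Y},L)$ is a strong exceptional pair. The morphism given by $|L|$ is finite, so Theorem \ref{other-varieties} applies.
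\end{proof}

For example, every smooth quadric or cubic threefold acquires a phantom when twelve general points are blown up.

Theorem \ref{sharpness} shows that the subcategory generated by \eqref{linear-part} cannot improve the bound of Corollary \ref{projective-space}. A phantom on a blowup of fewer general points would have to involve objects outside that subcategory. This leaves the following.

\begin{question}
For $n\geq3$, what is the least $m$ such that the blowup of $\PP^{n}$ in $m$ general points contains a phantom?
\end{question}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BBKS} C. B\"ohning, H.-C. Graf von Bothmer, L. Katzarkov, and P. Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. 17 (2015).

\bibitem{Bondal} A. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. 34 (1990).

\bibitem{BondalKapranov} A. Bondal and M. Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. 35 (1990).

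\bibitem{BK} L. Borisov and K. Kemboi, \emph{Non-existence of phantoms on some non-generic blowups of projective spaces}, 2025.

\bibitem{CT} A.-M. Castravet and J. Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. 142 (2006).

\bibitem{DO} I. Dolgachev and D. Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque 165 (1988).

\bibitem{GO} S. Gorchinskiy and D. Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES 117 (2013).

\bibitem{HLSZ} Z. He, Y.-Z. Liu, M. Sheng, and P. Zhou, \emph{Phantom subcategories on blow-ups of Hirzebruch surfaces}, arXiv:2609.14694.

\bibitem{IO} O. Iyama and S. Oppermann, \emph{$n$-representation-finite algebras and $n$-APR tilting}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem{KN} B. Karpov and D. Nogin, \emph{Three-block exceptional collections over del Pezzo surfaces}, Izv. Math. 62 (1998).

\bibitem{KKL} K. Kemboi et al., \emph{A looming of phantoms}, 2026.

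\bibitem{Krah} J. Krah, \emph{A phantom on a rational surface}, Invent. Math. 235 (2024).

\bibitem{KO} S. Kuleshov and D. Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. 44 (1995).

\bibitem{LS} Y. Liu and Y. Shen, \emph{Phantom categories on 3-vertex directed DG quivers}, arXiv:2609.27191.

\bibitem{MXY1} S. Ma, Y. Xiong, and S. Yang, \emph{A new phantom on a rational surface}, preprint, 2025.

\bibitem{MXY2} S. Ma, Y. Xiong, and S. Yang, \emph{Echoes of phantoms on rational surfaces}, arXiv:2608.11796.

\bibitem{Mukai} S. Mukai, \emph{Geometric realization of T-shaped root systems and counterexamples to Hilbert's fourteenth problem}, in: Algebraic Transformation Groups and Algebraic Varieties, Encyclopaedia Math. Sci. 132, Springer, 2004.

\bibitem{Orlov} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993).

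\bibitem{OrlovGluing} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem{Pirozhkov} D. Pirozhkov, \emph{Admissible subcategories of del Pezzo surfaces}, Adv. Math. 424 (2023).

\bibitem{Report} \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\end{thebibliography}

\end{document}
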